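# Reachability in two-dimensional branching VASS is in EXPTIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability in two-dimensional branching vector addition systems with states was recently shown decidable, but without a complexity bound. We prove that every reachable configuration has a run whose counters are singly exponential, so the problem is in EXPTIME. We also prove that reachability in bounded one-dimensional branching VASS is PSPACE-complete, answering a question of Mazowiecki and Pilipczuk.

## 1. Introduction

A *d-BVASS* has n states, configurations q(u) with u ∈ ℕᵈ, and finitely many rules of three kinds:

- a leaf rule produces a fixed configuration q(a);
- a unary rule produces q(u+a) from p(u), for a fixed a ∈ ℤᵈ;
- a binary rule produces q(u+v) from p(u) and r(v).

A *run* is a finite tree of configurations built with these rules, and its root is *reachable*. Numbers are written in binary, and M ≥ 2 bounds their absolute values. Other usual rule formats reduce to this one in polynomial time.

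**Previous results.** Without binary rules, reachability in dimension two is PSPACE-complete, by Blondin, Finkel, Göller, Haase and McKenzie [1]. For 1-BVASS it is P-complete in unary [8] and PSPACE-complete in binary [7].

Bizière, Hilaire, Leroux and Sutre [2] proved decidability for 2-BVASS. Bizière, Leroux and Sutre gave a second proof [3] and then proved decidability in every dimension [4]. These termination arguments are not quantitative. To my knowledge, no complexity upper bound for 2-BVASS was known.

In a *bounded* BVASS, all counters must stay below a bound given in binary. Mazowiecki and Pilipczuk [10] proved reachability EXPTIME-complete for d ≥ 2. They left d = 1 open between PSPACE and EXPTIME, and reduced it to reachability in ordinary 2-BVASS.

**New results.** Let |u| be the maximum norm. The *peak* of a run is the largest norm in it.

**Theorem 1.** There is a polynomial P such that every reachable configuration q(u) of a 2-BVASS has a run of peak at most (M+|u|)^{P(n)}. Hence 2-BVASS reachability is in EXPTIME.

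**Theorem 2.** Reachability in bounded 1-BVASS is PSPACE-complete.

An exponential peak is unavoidable: double a counter n−2 times and then count down to zero. I do not close the remaining gap between PSPACE and EXPTIME for 2-BVASS. By Theorem 2, the reduction of [10] cannot give EXPTIME-hardness unless PSPACE = EXPTIME.

**Method.** We carry the key idea of [1] over to trees. Far from the axes, reachability is governed by the planar cone of cycle effects. Inside a strip, it is a one-counter problem. Short linear path schemes make this quantitative.

The obstacle is that a cycle in a tree carries side subtrees of unbounded value. We show that the relevant information about the cone has small witnesses. We also use cycle acceleration [9, 2], Rackoff's argument [11, 5], and the combination of decreasing cycles with covering modulo an integer [8, 7].

## 2. Preliminaries

Put c = nM. We write Φ(a₁,…,a_k), where all aᵢ ≥ 1, for a bound (M a₁⋯a_k)^{P(n)}. The polynomial P is independent of the system but may differ between occurrences. Plain Φ has no arguments. Such bounds are closed under a constant number of compositions and under products of polynomially many equal factors. The distinction between Φ(h) and the *linear* bound Φ·h will matter.

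Roots are on top, and "below ν" includes ν. The value of a node μ is u_μ = (x_μ, y_μ). A child's counter exceeds its parent's by at most M. The *size* of a tree is its number of nodes. A *top part* of a tree is a set of nodes closed under taking parents. All statements may be used with the two counters exchanged.

**Branches as VASS runs.** As in [2], a set S of reachable configurations defines a 2-VASS V[S]. Its transitions are the unary rules, and the binary rules with one input, the *side*, fixed in S. Every branch of a run, read upwards, is such a VASS run. We use the following facts freely.

- A walk decomposes into a simple path and simple cycles. Each of these lowers a counter by at most c.
- If a simple cycle has effect e on a counter, its sides have value at most e+c in that counter.
- A closed walk with nonnegative effect on a counter can be rotated so that the counter never drops below its initial value. With negative effect, it can be rotated so that the counter never drops below its final value.

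We need three results of [1] (Theorem 1, §5.1 and §4.2) on a 2-VASS with n states and entries bounded by A.

- **(F1)** If p(u) →* q(v), this is witnessed by a path α₀β₁^{e₁}α₁⋯β_k^{e_k}α_k with cycles βᵢ, where k = O(n²) and α₀β₁α₁⋯β_kα_k has length (n+A)^{O(1)}.
- **(F2)** It is also witnessed by a run of peak Φ(A, |u|+1, |v|+1).
- **(F3)** There is D ≤ (n+A)^{O(1)} such that p(u) →* p(v) whenever u, v ≥ (D,D) and some closed walk at p has effect v−u.

**Two operations on a top part U.** To *view U as a run*, make its lowest nodes leaves, and turn each binary step with one child outside U into a unary rule. Unary effects remain at least −M, so:

> (†) In a tree of size at most W built from such rules, a counter that is at least g+MW at all leaves is at least g everywhere.

Now colour the nodes of U, by their states unless stated otherwise. To *collapse* U, replace the root by a lowest node of U of the same colour, and recurse on that node's children in U. Afterwards no colour repeats along a branch of U. Suppose a linear form ℓ satisfies ℓ(upper) ≤ ℓ(lower) for all comparable nodes of U of equal colour. Then collapsing does not decrease ℓ at the root, with values recomputed over ℤ.

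## 3. Covering with residues

**Lemma 1.** If q(u) is reachable and h, m ≥ 1, then some q(u′) with u′ ≥ min(u,h) componentwise and u′ ≡ u (mod m) has a run of peak Φ(h,m).

*Proof. Step 1: one counter.* We show that in any 1-BVASS with n states and unary effects at least −M, a reachable q(v) has a substitute q(v′), with v′ ≥ min(v,h), whose run has *size* at most W(h) = Φ(h).

Maintain a set X of states and a number K such that, for every g ≥ 1, each state of X has a run of value at least g and size at most Kg. Start with X = ∅ and K = 1.

Cut the given run at its topmost X-nodes and give these leaves the value ∞. While some node has a proper descendant with the same state and at least its value, replace it by that descendant. Values above do not decrease.

If no state now repeats on a branch, the size is below 2ⁿ. Substituting runs of value at least h+c for the ∞-leaves finishes the step.

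Otherwise take a lowest node ν whose state p also occurs at a proper descendant μ. Then p ∉ X, the subtree of ν has height at most n, and μ has smaller value than ν. Substitute runs of value above 2c for the ∞-leaves of this subtree. The context from μ to ν has positive effect and can be iterated. So we add p to X and multiply K by 2^{n+2}(2c+1). This happens at most n times.

*Step 2: m = 1.* Put g = h+c and Y = g+M·W(g). The lowest nodes of norm above Y have runs of peak at most 2Y. Label each with a counter that exceeds Y. The *type* of a node is the set of labels below it. Nodes of empty type already have peak at most Y.

For μ of type {x}, view the nodes of this type below μ as a run, and apply Step 1 to y. By (†), μ has a substitute of peak Φ(h) with x ≥ g and y ≥ min(y_μ,g). Type {y} is symmetric.

If the root has type {x,y}, substitute all maximal nodes of types {x} and {y}. Every lowest node of type {x,y} is now at least (g,g). Collapsing the nodes of type {x,y} leaves them all at least (h,h), and gives peak Φ(h).

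*Step 3: residues.* Take a run of minimum size whose root satisfies both conditions. A branch is a VASS run with N = nm² control states, which record the state and the value modulo m.

Rackoff's argument shortens such a run, by deleting cycles, to length Lᵢ when i counters are constrained. Here L₀ = N and Lᵢ = N(h+MLᵢ₋₁)ⁱ + Lᵢ₋₁. Indeed, delete repeated configurations until a constrained counter first reaches h+MLᵢ₋₁, and ignore that counter afterwards. By minimality, our run has height at most L = L₂ = Φ(h,m).

Step 2 gives each node μ a substitute of peak Φ(h,m) covering min(u_μ, h+ML). Replacing any antichain by substitutes yields a valid run, because a surviving node μ at depth d keeps value at least min(u_μ, h+Md).

Choose a replacement that preserves the root's residue and has the fewest surviving nodes. There are fewer than m² lowest surviving nodes. Otherwise, by pigeonhole, some nonempty set of them could also be replaced with total change 0 in (ℤ/m)². So at most m²(L+1) nodes survive, and the peak is Φ(h,m). ∎

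## 4. Pumps

**Lemma 2.** There is H₀ = Φ with the following property. If the root q(u) is the only node of a run with norm above H₀, then there is a nonzero π ∈ ℕ² with |π| ≤ Φ such that every q(u+kπ), k ∈ ℕ, has a run of peak Φ·(k+1).

*Proof.* Take H₀ ≥ M, so that the given run has peak at most 2H₀. A *loop* at p(z) is a VASS run from p(z) to some p(z+π), with π ≥ 0 and π ≠ 0.

It suffices to find a run of q(u) with a loop at one of its nodes, where all peaks, including those of side runs, are Φ(H₀). Suppose there is none. We bound |u| by a Φ that does not depend on H₀. Choosing H₀ larger then gives a contradiction.

Call a state *thin* if it has no reachable value at least (c+1,c+1).

*Nodes with thin states have norm at most some A = Φ.* Let ν be such a node. No state p occurring below ν has a reachable value at least (2c+1,2c+1), since a simple path leads from p to the state of ν.

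For X > 2c, let g_X(p) be the largest y such that some p(x,y) with x ≥ X is reachable, or −1 if there is none. These numbers lie in [−1,2c] and are nonincreasing in X. So some X ≤ Φ satisfies X−M > 2c and g_X = g_{X−M} on all these states.

Suppose x_ν ≥ X. Let U be the maximal top part below ν on which x ≥ X. The *deficit* of a node p(x,y) of U is g_X(p)−y ∈ [0,2c]. A node's deficit is at least the sum of the deficits of its children in U. To see this, replace those children by configurations attaining g_X, apply the same rule, and use g_X = g_{X−M}.

Colour U by state and deficit. Nodes of equal colour have equal y. As there are no loops, x does not increase upwards between them. Collapse U. The nodes of positive deficit now form a top part with at most 2c lowest nodes and height at most 2cn. Each attached part of deficit zero has fewer than 2ⁿ nodes, and children outside U have x < X. Hence x_ν ≤ Φ, and symmetrically y_ν ≤ Φ.

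*Arbitrary nodes.* Let ν be any node, and let μ be a lowest node below it with the same state. Every side on the closed walk from μ to ν has a thin state. Otherwise, Lemma 1 lets us attach a side of value at least (c+1,c+1) instead. Returning by a simple path then gives a loop.

So this walk is a run of a 2-VASS with entries bounded by max(A,M). Apply (F1), and drop unused cycles and cycles of effect zero. A cycle with a negative entry is iterated at most as often as the current norm. So the norm stays below Φ·(|u_μ|+1) until the end, or until the first cycle with nonnegative effect. Such a cycle would be a loop, and by (F2) it would lie on a run of q(u) of peak Φ(H₀). Therefore |u_ν| ≤ Φ·(|u_μ|+1).

The subtrees at the children of μ contain fewer states than the subtree at ν. Induction on the number of states gives |u| ≤ Φ. ∎

### Axioms

Until the end of §6, fix a run t. Its configurations of norm at most Θ are called *axioms*. A configuration is *F-derivable* if it has a run of peak at most F in which axioms are allowed as additional leaves.

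None of the bounds in Lemmas 3–8 or Proposition 9 depends on Θ or t. A constant number of times, we require Θ to exceed one of those bounds. So we can take Θ = Φ.

A *seed* is a lowest node of t of norm above H₀. Fix a vector from Lemma 2 for each seed. The *pumps at a node ν* are defined inductively.

- The vector of a seed below ν is a pump of depth 1.
- Let π₁, π₂ be pumps of depth at most d at a node below ν with state p, and let j₁, j₂ ∈ ℕ. If p(j₁π₁+j₂π₂) →* p(π) in some V[S], then π is a pump at ν of depth d+1.

A pump has *cost* at most F if, throughout its construction, the coefficients and peaks are at most F and the sides are F-derivable.

**Lemma 3.** Let π₁, π₂ be pumps of depth at most 4 and cost Φ at a node p(u). For all h, m there is b ≥ min(u,h) with b ≡ u (mod m) such that p(b+k₁π₁+k₂π₂) is Φ(h,m,k₁+1,k₂+1)-derivable for all k₁, k₂ ∈ ℕ.

*Proof.* Mark the constantly many seeds and nodes used to construct the two pumps. Turn the marked seeds into leaves. Refine each node's state by the set of marks below it, and keep only the refined rules that occur.

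Apply Lemma 1 to this system, which has O(n) states and entries at most 2H₀. In the resulting run, each mark is introduced exactly once, with the same state and the same marks below it. Marked seeds keep their values. Let b be the root value.

Adding a nonnegative vector at a node keeps everything above it valid. Lemma 2 adds any multiple of a seed's vector at that seed. Inductively, to add kπ at a marked node, first add k(j₁π₁+j₂π₂) there, and then insert k copies of the run defining π. ∎

**Lemma 4.** There is H₁ = Φ, with H₁ ≥ 2cM, such that every node with x > H₁ has a pump with π_x > 0, of depth at most 2 and cost Φ.

*Proof.* Take H₁ ≥ 2^{n+1}H₀. In the subtree of the node, let U consist of the nodes with a seed below them. We may assume that all vectors of these seeds are vertical.

If x never increased upwards between nodes of U with equal state, collapsing would give x ≤ 2^{n+1}H₀. So some simple cycle through states of U has positive x-effect. Replace its sides using Lemma 1 with h = c+1, which keeps the x-effect positive.

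Rotate the cycle so that x never drops below its initial value. Take a node of U with its initial state, and a seed vector π below that node. The cycle can be executed from cπ, and ends in the required pump. ∎

Pumps within the depth and cost bounds of Lemma 4 are called *basic*.

## 5. Strips

### Slanted strips

Let Σ = {a/b : 1 ≤ a,b ≤ c}, with a and b integers, and let ℓ_σ(x,y) = x−σy for σ ∈ Σ. Nonzero values of ℓ_σ on ℤ² have absolute value at least 1/c.

**Lemma 5.** Let w = (a,b) with 1 ≤ a,b ≤ c, and let σ = a/b. Consider a run with root p(u), arbitrary leaves of norm at most h, and |ℓ_σ| ≤ h at all nodes. For every g ≥ 1 there is k ∈ ℤ, with k = 0 or u+kw ≥ (g,g), such that p(u+kw) has a run of peak Φ(h,g) from the same leaf configurations.

*Proof.* We choose Y = Φ(h,g) at the end. If the peak is at most Y, take k = 0. Otherwise view the lowest nodes of norm above Y, together with their ancestors, as a run. Each node contributes a vector of norm at most 2Y with |ℓ_σ| ≤ h+2cM.

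We use Parikh's argument, ignoring nonnegativity for now. A subtree of height n² has two comparable nodes with the same state and the same set of states below them. Delete the context between them, and repeat until the height is below n². This preserves the set of states of the tree.

The remaining tree and each deleted context have size at most s = 2^{n²+1}, so their effects have |ℓ_σ| ≤ R := s(h+2cM). The sum of all deleted effects has |ℓ_σ| ≤ 2R.

Order the contexts so that all partial sums have |ℓ_σ| ≤ 2R, by choosing a sign opposite to the current sum whenever possible. These sums lie in at most c(4cR+1) classes modulo ℤw. So at most that many of the contexts already have the same total effect modulo ℤw. Reinsert only those.

The new tree has root value in u+ℤw and size at most W = Φ(h), independently of Y. Both counters of its leaves are at least Y/c−h. Take Y = c(h+g+MW) and apply (†). ∎

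Given σ, call a node *rising* if some descendant has the same state and smaller ℓ_σ. The next lemma is the central step: either a small pump crosses a line, or the whole subtree stays essentially on one side of that line.

**Lemma 6.** There are H, K, A₁ = Φ, with H ≥ H₁, such that the following holds for each node ν and each σ ∈ Σ. Either ν has a pump with ℓ_σ > 0, of depth at most 4 and cost Φ, or every node μ below ν, labelled p(u), satisfies:

- **(a)** ℓ_σ(u) ≤ H.
- **(b)** If |ℓ_σ(u)| ≤ h with h ≥ 1, then the conclusion of Lemma 5 holds for p(u) and every w of ratio σ. The leaves used are leaf rules, and rising nodes below μ of norm at most Kh.
- **(c)** Some A₁-derivable p(v) has ℓ_σ(v) ≥ ℓ_σ(u).

*Proof.* Put H = 2ⁿH₁. The values of K and A₁ are determined below, from H and Lemma 1 alone.

Call a node *rich* if it has a basic pump π₀ with both entries positive. Let S₁ be the set of A₁-derivable configurations. A vector e is *available* at a node if it is the effect of a simple cycle of V[S₁] in the strongly connected component of the node's state.

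A *σ-witness at ν* is one of the following.

1. A basic pump at ν with ℓ_σ > 0.
2. A rich node below ν with an available e such that e_x ≥ 0 and ℓ_σ(e) > 0.
3. A rich node below ν that has an available e = −(a,b), with a,b ≥ 1, and an (a/b)-witness of kind 1 or 2.

Witnesses are inherited by ancestors, and kind 3 does not depend on σ.

*A witness gives the required pump.* Suppose a rich node has a pump π and an available e such that z = jπ+ke ≥ 0 and ℓ_σ(z) > 0, for natural numbers j, k ≤ Φ. Start from Jjπ+2cπ₀, take a simple path to the cycle, iterate it Jk times, and return by a simple path. By convexity this is a valid run. It ends at Jz plus a vector of norm Φ that does not depend on J. So for some J = Φ it defines a pump with ℓ_σ > 0. Apply this as follows.

- For kind 2 with e ≥ 0, take z = e.
- For kind 2 with e_y < 0, take z = |e_y|π₀+(π₀)_y e.
- For kind 3, the inner witness gives a pump π of depth at most 3 with bπ_x > aπ_y. Take z = bπ+π_y e.

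In the last two cases z lies on the positive x-axis.

*No witness gives (a)–(c).* We use induction on μ, simultaneously for all σ such that μ has no σ-witness. Let τ(μ) be the least such σ, and put f(μ) = ℓ_{τ(μ)}(u_μ). For μ′ below μ we have τ(μ′) ≤ τ(μ) ≤ σ, and so

ℓ_σ(u_{μ′}) ≤ ℓ_{τ(μ)}(u_{μ′}) ≤ f(μ′).

If μ is not rich, it has no basic pump with π_x > 0, since such a pump would be horizontal and hence a witness. So x_μ ≤ H₁ in this case.

For rich μ, write τ = τ(μ). We claim:

> (∗) Every descendant μ′ with the state of μ satisfies ℓ_τ(u_μ) ≤ ℓ_τ(u_{μ′}).

Otherwise, replace the sides on the walk from μ′ to μ, using (c) inductively for τ. This gives an available e with ℓ_τ(e) > 0. If e_x ≥ 0, it is a witness of kind 2. If not, then e = −(a,b) with 1 ≤ a,b ≤ c and a/b < τ. By minimality of τ, the node μ has an (a/b)-witness. That witness is of kind 3, or forms one of kind 3 together with e. Each case contradicts the definition of τ, proving (∗).

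For (a), we show f(μ) ≤ 2ᵏH₁, where k is the number of states at rich nodes below μ. This is clear if μ is not rich. Otherwise apply (∗) to a lowest rich node μ′ below μ with the same state. The children of μ′ have smaller k, and a unary rule adds at most 2cM ≤ H₁ to ℓ_τ.

For (b), first consider a rising node μ′ below μ, with value (x,y). If it is rich, then τ(μ′) < σ by (∗), so

y/c² ≤ (σ−τ(μ′))y = f(μ′)−ℓ_σ(x,y) ≤ H−ℓ_σ(x,y).

If it is not rich, then y/c ≤ σy ≤ H−ℓ_σ(x,y). Also x ≤ H+cy. So its norm is at most Φ·(1+|ℓ_σ(x,y)|).

Now cut the subtree of μ at its topmost rising nodes. Follow the path from μ down to any remaining node. Alternately jump to the last occurrence of the current state on this path, and descend one edge. A jump does not decrease ℓ_σ, and by (a) an edge decreases it by at most H. Thus −h−nH ≤ ℓ_σ ≤ H on the cut tree. Its leaves have norm at most Kh for some K = Φ, and Lemma 5 applies.

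For (c), Lemma 1 gives every state of t a run of peak at most some A₀ = Φ. Its root has ℓ_σ ≥ −cA₀, which suffices if ℓ_σ(u) ≤ −cA₀. Otherwise use (b) with h = H+cA₀ and g = 1. The leaves are axioms once Θ ≥ Kh. This determines A₁. ∎

### Strips along an axis

Here one counter must be treated exactly. The next lemma uses cycle shifting, in the spirit of [7].

**Lemma 7.** Consider a run of a 1-BVASS with n states, unary effects at least −M, and rules weighted in ℤ/m. Suppose the root value is at most h, where h ≥ c, and all inner nodes have value at most h+c. Forbid the leaf rules of value above h+c. For some W = Φ(h,m), the other rules of the run admit one of the following:

- (i) a run of size at most W with the same root and the same total weight;
- (ii) a simple cycle of negative effect whose sides have runs of size at most W.

*Proof.* Put W = 2s_n+1, with s_n defined below, and suppose (ii) fails. We first show that a run with no forbidden leaf and with all values at most h+c can be reduced to size s_n, keeping its root and weight.

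By induction on the run, we may reduce the subtrees at the root's children, and so assume size at most W. Choose a run of minimum size with this root, weight and set of states. Its branches contain no negative cycle, so its values are at most h+2c. We show that a subtree ρ with k states has size at most s_k, starting from s₀ = 1.

Let U be the top part of ρ consisting of the nodes that have all k states below them. Subtrees hanging off U have size at most s_{k−1}. While U has height at least n, take a node of height n in U. Below it, delete a context between two nodes of U with equal state. This context has size at most z = 2^{n+1}(1+2s_{k−1}) and nonnegative effect.

The deletion keeps the run valid. Indeed, the state of any ancestor occurs in the retained subtree. If that ancestor became negative, the walk up to it from this occurrence would contain a cycle as in (ii).

We end with a run of size at most z that contains all k states. At most h+2c deleted contexts have positive effect. Keep these. Among the contexts of effect zero, keep fewer than m with the same total weight as all of them.

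Rotate each kept context so that it never drops below its initial value, and insert it at a node with its initial state. The result has the root, weight and states of ρ. By minimality, ρ has size at most s_k := (h+2c+m+1)z. Hence s_n = Φ(h,m).

Finally, suppose the given run has a forbidden leaf. Take a minimal subtree that contains one and has root value at most h. The branch from that leaf has effect below −c, so it contains a negative simple cycle. Its sides have value below c, so by minimality their subtrees contain no forbidden leaf. Reducing these subtrees gives (ii), a contradiction. ∎

**Lemma 8.** There is K′ = Φ with the following property. Let ν be a node p(x,y) with x ≤ h, where h ≥ c. Admit as extra axioms its descendants with first counter above h+c and norm at most K′h. Then for all m, g ≥ 1 there is y′ ≡ y (mod m), with y′ = y or y′ ≥ g, such that p(x,y′) is Φ(h,m,g)-derivable.

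*Proof.* Put K′ = H+3c. Cut the subtree of ν at the topmost nodes whose first counter exceeds h+c, and call these *exits*. On the cut tree, the first counter is at most 3h.

Call a node μ of the cut tree *steep* if y_μ > K′h. Exits that are not steep are extra axioms. A steep node has y_μ−cx_μ > H. By Lemma 6 with the counters exchanged, it has a pump with π_y > cπ_x.

Take W from Lemma 7 and put Y = K′h+g+MW. Let U consist of the nodes of the cut tree that have, below them in that tree, a steep exit or a node with second counter above Y. Nodes outside U are Y-derivable, so assume ν ∈ U. Every node of U has a pump as above. Every lowest node of U is either an exit, or is 2Y-derivable with second counter above Y.

We maintain a set X of states and a bound F, initially ∅ and 2Y, with this invariant:

> Every node r(x₀,y₀) of U with r ∈ X has an F-derivable substitute r(x₀,y₁) with y₁ > Y and y₁ ≡ y₀ (mod m).

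Cut U at its topmost X-nodes, insert their substitutes, and view the result as a run. Project it to the first counter, weighting each rule by its contribution to the second counter modulo m. Apply Lemma 7. The forbidden leaves are exactly the exits.

By (†), every run of size at most W over the allowed rules lifts to a valid two-counter run, with second counter at least g and peak at most WF. So outcome (i) proves the lemma.

Outcome (ii) gives a simple cycle with x-effect −δ, where 1 ≤ δ ≤ c, and with WF-derivable sides. It avoids X, since states of X occur only at leaves. Rotate it so that the first counter is least at the end, and let r be its initial state.

Take any node r(x₀,y₀) of U, with its pump π. Lemma 3 gives b ≡ (x₀,y₀) (mod δm) with b_x ≥ x₀. Let k be the least multiple of δm above Y+cb_x. From r(b+kπ), iterate the cycle

j = (b_x+kπ_x−x₀)/δ

times. Note that m divides j. The first counter ends at x₀ and never drops below it. The second counter stays at least kπ_y−cj ≥ k−cb_x > Y, and ends congruent to y₀ modulo m.

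So we can add r to X. This multiplies F by a factor Φ(h,m,g) that does not depend on F. After at most n such rounds, outcome (i) occurs. ∎

## 6. Proof of Theorem 1

**Proposition 9.** There is K″ = Φ such that every node ν of norm at most h, where h ≥ 1, is Φ(h)-derivable with the following extra axioms: its descendants of norm at most K″h whose subtrees contain fewer states than that of ν.

*Proof.* Let A = Φ exceed A₀, A₁, c²+c, and the bound of Lemma 8 for h = c and m = g = 1. Let S be the set of A-derivable configurations. Take D = Φ with D > H₁ as in (F3) for V[S]. Put E = nDM, and require Θ ≥ max(c²+c, K′D, E). Let p(u) be the label of ν.

**Part I: u ≥ (D,D).** Let C be the strongly connected component of p in V[S]. Let L be the set of nodes below ν with states in C. Every state of t has a configuration in S. Hence L is a top part, and p does not occur below any descendant of ν outside L. Call a simple cycle *actual* if it arises in decomposing a branch segment of L.

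Let Γ ⊆ ℝ² be the cone generated by

- the effects of the simple cycles of V[S] in C, and
- the pumps at ν within the bounds of Lemmas 4 and 6.

This cone is finitely generated. By Lemma 4 it contains a strictly positive vector.

*Case 1: Γ = ℝ².* Two of the pumps, π₁ and π₂, generate the cone of all these pumps. Apply Carathéodory's theorem and Cramer's rule to the four vectors ±(1,0), ±(0,1). We obtain m = Φ and at most eight cycles such that every z ∈ mℤ² is a nonnegative integer combination of their effects and π₁, π₂, with coefficients at most Φ·|z|.

Let θ be a closed walk at p, of length at most 9n, that meets these cycles. Lemma 3 gives b ≥ u with b ≡ u (mod m). Write u−b−m·effect(θ) as such a combination, with pump coefficients k₁ and k₂. Inserting the cycles into θᵐ gives a closed walk of effect u−(b+k₁π₁+k₂π₂). By Lemma 3, (F3) and (F2), p(u) is Φ(h)-derivable.

*Case 2: Γ contains no nonzero vector z ≤ 0.* No actual cycle has a nonzero effect ≤ 0, since its sides would be axioms in S.

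Now consider actual cycles with effects (−a,b) and (a′,−b′), all four numbers positive. We have a, b′ ≤ c. If ab′ > a′b, then a′, b < c², so the sides of both cycles lie in S. Then Γ would contain (a′b−ab′, 0), which is excluded. Hence a/b ≤ a′/b′.

Let λ be the maximum of 1/c and all these ratios a/b. Then 1/c ≤ λ ≤ c, and x+λy is nonnegative on every actual cycle. Decomposing branches shows that all nodes of L, and their children, have norm at most Φ·h. So L itself is the required derivation.

*Case 3: otherwise.* The set {z ≤ 0 : z ≠ 0} is connected and meets Γ. It is not contained in the interior of Γ, because Γ ≠ ℝ² contains a positive vector. So it contains a boundary point z of Γ.

Take a nonzero linear form ℓ with ℓ ≤ 0 on Γ and ℓ(z) = 0. Then z is a nonnegative combination of generators in ker ℓ, so some generator is a positive multiple of z. This generator is a cycle effect with entries in [−c,0]. Up to scaling and exchanging the counters, ℓ is therefore some ℓ_σ, or −x, or x. The positive vector in Γ excludes ℓ = x.

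*Every actual cycle has ℓ ≤ 0.* For ℓ = ℓ_σ, the second alternative of Lemma 6 holds at ν. By its part (c), the sides of the cycle can be replaced by members of S without decreasing ℓ. For ℓ = −x, a cycle with ℓ > 0 has sides with x < c. Lemma 8 replaces them by members of S with the same x. In both cases, ℓ > 0 would contradict ℓ ≤ 0 on Γ.

Consequently |ℓ| ≤ h₁ on L, for some h₁ = Φ·h with h₁ ≥ h+c. In the slanted case, ℓ(u)−nH ≤ ℓ ≤ H on L by Lemma 6(a), and L has no rising node. In the axis case, x ≤ h+c on L.

Call a node r(v) of L *draining* if a rotation of an actual cycle leads from r(v+w) to r(v), for some nonzero w ≥ 0 with ℓ(w) = 0. Then |w| ≤ c, and the sides of the cycle are axioms.

A draining node of norm Φ·h is derivable as the proposition requires. Indeed, apply Lemma 6(b), or Lemma 8 with m = |w|, using h₁ and g = |v|+1. This derives r(v+kw) for some k ≥ 0, and k iterations of the cycle lead to r(v). The extra axioms used lie outside L and have norm at most Φ·h.

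It remains to show that draining nodes occur early enough. Choose h₂ = Φ·h, with h₂ ≥ h, so that nodes of L of norm above h₂ have y ≥ c, and in the slanted case also x ≥ c. Suppose μ ∈ L has norm above

h₃ = h₂+M+c+2c²(n+1)h₁.

Follow its branch upwards while the norm exceeds h₂. This segment ends at norm at most h₂+M. Decompose it into a simple path and simple cycles.

The segment, and each of its steps, changes ℓ by at most 2h₁. So at most 2c(n+1)h₁ of the cycles have ℓ < 0. These cycles and the simple path cannot account for the drop in norm. Hence some cycle has ℓ = 0 and lowers a counter.

In the slanted case, this cycle can be executed at any node of the segment whose state lies on it. In the axis case, first rotate it so that x never drops below its initial value. Either way, the segment contains a draining node.

Now cut the subtree of ν at the topmost nodes that are draining or outside L. The cut tree has peak at most h₃+M, which completes Part I.

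**Part II: some entry of u is below D.** Consider the maximal top part on which some counter is below D. Suppose one of its nodes has, say, y > h+2E+M. Follow its branch upwards while y > h+E. On this segment x < D, and y drops by more than E.

Decompose the segment in the graph of pairs (state, x), which has nD vertices. Some simple cycle of this graph has effect (0,−m) with 1 ≤ m ≤ E. Its sides have norm at most E, so they are axioms. It leads from r(v+(0,m)) to r(v) for some node r(v) of the segment. Call such a node draining.

As before, Lemma 8 with width D shows that this node is Φ(|v|+1)-derivable. No extra axioms are needed, since Θ ≥ K′D.

Cut at the topmost nodes that are draining or at least (D,D). The cut tree has peak at most h+2E+2M. Apply Part I to its leaves of the second kind. ∎

*Proof of Theorem 1.* Apply Proposition 9 recursively to its extra axioms. The recursion has depth at most n, and the norm bound grows only by the factor K″ at each level. So in every run t, each node of norm at most h is F(h)-derivable from the axioms of t, where F(h) = Φ((K″)ⁿh) = Φ(h).

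Every reachable configuration of norm at most Θ has a run of peak at most F(Θ+M). We prove this by induction on the least height of its runs. The children of the root have norm at most Θ+M. Apply the previous paragraph with t equal to the subtree at each child. The axioms of that subtree have runs of smaller height, so the induction hypothesis eliminates them.

Hence every reachable q(u) has a run of peak at most max(F(|u|+1), F(Θ+M)) = Φ(|u|+1). There are exponentially many configurations within this bound. Saturating them under the rules decides reachability in exponential time. ∎

## 7. Proof of Theorem 2

PSPACE-hardness holds even without branching [6]. For the upper bound, let values range over [0,B] with B ≥ 1. Notation in this section is independent of the preceding ones.

Let W(z) be the least size of a run of the configuration z, and call runs of this size *optimal*. We show that log W(z) is polynomial in n and log B. This suffices: guess the run from the root, always treating the smaller subtree first, so that only O(log W(z)) configurations are stored.

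**Scales and cells.** The *scale* of a configuration with value x is the largest power of two s with s ≤ 1+min(x, B−x). Changing x by an integer of absolute value below s keeps it in [0,B]. There are J ≤ 1+log₂(B+1) scales.

Two configurations lie in the same *cell* if they have the same state, the same scale s, and the same ⌊16x/s⌋. Their values then differ by less than s/16. There are at most κ = 34nJ cells.

**A chain of repeated subtrees.** Put Z = n(B+1) and R = 2BZ². Consider an optimal run of z, of size W ≥ 8RZ. No configuration repeats on a branch, so fewer than RZ nodes have subtrees of size above W/R.

Fewer than 2RZ subtrees hang off these nodes. Those of size below W/(8RZ) have total size at most W/4. So the others have total size at least W/2, and there are at least R/2 = BZ² of them.

For each of the latter, record its root, and a configuration of least scale on the path from its parent to the root of the run. At least B of them have the same record.

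Suppose now that W(z) ≥ (8RZ)ᴸ. Iterating gives configurations z₀,…,z_L and v₁,…,v_L, where vᵢ has scale sᵢ, such that:

- W(zᵢ) ≥ R·W(zᵢ₋₁) and W(zᵢ₋₁) < W(vᵢ) ≤ W(zᵢ). In particular, the vᵢ are distinct.
- An optimal run of zᵢ has B designated disjoint subtrees with root zᵢ₋₁. The path above each contains vᵢ, and all its nodes have scale at least sᵢ.

We derive a contradiction for L = (κ+1)I, where I = (2κ+2)J(2J+1).

Call j a *valley* if s_j ≤ s_{j−1} and s_j ≤ s_{j+1}. Among any 2J+1 consecutive indices, an inner one is a valley. Otherwise the scales would form a strictly increasing sequence followed by a strictly decreasing one.

Call i *deep* if sᵢ is at most each of the next 2J+1 scales. Any J(2J+1) consecutive indices that are followed by 2J+1 more contain a deep index. To find it, keep jumping to a smaller scale.

**Claim.** Every interval of I indices, ending at e, contains a valley j with the following property. There are δ⁻ < 0 < δ⁺ with s_j/8 ≤ |δ^±| ≤ s_j/4 such that both v_j+δ^± have runs of size at most (B+1)W(z_e).

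*Proof.* The interval contains 2κ+1 deep indices, each followed by 2J+1 indices of the interval. Three of the corresponding configurations share a cell. Let vᵢ be the one with the middle value. The other two are vᵢ+γ⁻ and vᵢ+γ⁺, where γ⁻ < 0 < γ⁺ and |γ^±| < sᵢ/16. Both have runs of size at most W(z_e).

Take a valley j with i+2 ≤ j ≤ i+2J, and let γ be either offset. Since i is deep, replacing one subtree vᵢ by a run of vᵢ+γ gives valid runs of zᵢ+γ,…,z_{j−2}+γ.

Choose k ≤ B with s_j/8 ≤ k|γ| ≤ s_j/4. Since s_{j−1} ≥ s_j, we may replace k designated subtrees in the run of z_{j−1}. This gives a run of z_{j−1}+kγ, and then one of v_j+kγ. The latter is an optimal run of v_j with k subtrees replaced by runs of size at most W(z_e). ∎

Apply the claim to κ+1 consecutive intervals. Two of the resulting valleys j < j′ have v_j and v_{j′} in the same cell, of scale s. The two configurations v_j+δ^± can be written as v_{j′}+η^±, where

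η⁻ < 0 < η⁺ and d := η⁺−η⁻ ≤ min(s/2, B).

Let e end the interval of j. Since (B+1)W(z_e) < W(z_{e+1}) < W(v_{j′}), both configurations have smaller runs than v_{j′}. Hence both z_{j′}+η^± have smaller runs than z_{j′}.

In the optimal run of z_{j′+1}, replace d designated subtrees from left to right. Use the offset η⁺ when the sum of the earlier offsets is at most 0, and η⁻ otherwise. All partial sums lie in (η⁻, η⁺]. Each step adds η⁺ modulo d, so the final sum is 0.

The replaced subtrees below any node are consecutive. So the node's value changes by a difference of two partial sums, which has absolute value below s ≤ s_{j′+1}. The new run is therefore valid, has the same root, and is smaller. This contradicts optimality.

Thus W(z) < (8RZ)ᴸ with L = O(n²J⁴), as required. ∎
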